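\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}{Problem}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\unr}{\mathrm{unr}}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}

\title{Period, Index and Reduction at One Place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a global field $K$, and let $P>1$ be prime to the characteristic. Clark and Sharif proved that $E$ has an infinite family of torsors, trivial at any given finite set of places, whose differences all have period $P$ and index $P^2$. We give a short proof which uses no obstruction map, Brauer group, duality theorem or class field theory. The index is bounded below by reducing a Galois orbit of points at a single place and counting cosets. The same count gives stronger forms of their theorems on Shafarevich--Tate groups and on torsors of prescribed index.
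\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}\label{NOTATION}
We fix a global field $K$, an elliptic curve $E_{/K}$, and an integer $P>1$ which is invertible in $K$. We write $\Kb$ for a separable closure of $K$, and $\g_L=\Gal(\Kb/L)$ for $K\subset L\subset\Kb$.

A finite extension $L/K$ \textbf{splits} a class $\eta\in H^1(K,E)$ if $\eta|_L=0$. The order of $\eta$ is its \textbf{period}, and the greatest common divisor of the degrees of its splitting fields is its \textbf{index}. The period divides the index. If $P\eta=0$, separable splitting fields suffice to compute the index. Indeed, if $L$ splits $\eta$ and $L_0$ is the separable closure of $K$ in $L$, then $\eta|_{L_0}$ is killed by the coprime integers $P$ and $[L:L_0]$.

For each place $v$ we fix an embedding of $\Kb$ in a separable closure of $K_v$. This determines a decomposition group $G_v\subset\g_K$ and, for finite $v$, an inertia group $I_v\subset G_v$. Localization at $v$ is denoted by a subscript. The \textbf{support} of $\eta$ is the set of $v$ with $\eta_v\neq0$, and $\Sha(K,E)$ is the group of classes whose support is empty.

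A place $v$ is \textbf{good} if it is finite, $P$ is invertible in its residue field $k_v$, and $E$ has good reduction $\Et$ at $v$. In this case reduction is a $G_v$-equivariant homomorphism
\[ \rho\colon E(\Kb)\to\Et(\overline{k_v}), \]
and $I_v$ acts trivially on its target. It maps $E[P^j]$ bijectively to $\Et[P^j]$ for every $j$ \cite[VII.2, VII.3]{AEC}, and we use it to identify $E[P]$ with $\Et[P]$.

\subsection{Statement of the main results}

\begin{theorem}\label{T1}
For every finite set $S$ of places of $K$ there are classes $\eta_0=0,\eta_1,\eta_2,\ldots$ in $H^1(K,E)$, all locally trivial at the places of $S$, such that $\eta_i-\eta_j$ has period $P$ and index $P^2$ whenever $i\neq j$.
\end{theorem}

\begin{theorem}\label{T2}
For every $r\geq1$ there is a separable extension $L/K$ of degree $P$ such that $(\Z/P\Z)^r$ embeds in $\Sha(L,E)$.
\end{theorem}

\begin{theorem}\label{T3}
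Let $D$ be a positive divisor of $P$. Infinitely many classes in $H^1(K,E)$ have period $P$, index $PD$, and at most two places in their support.
\end{theorem}

\subsection{Discussion of the results}
The period $P$ and the index $I$ of a genus one curve satisfy $P\mid I\mid P^2$. Lang and Tate \cite{LT} realized every such pair over $\mathbb{C}((t_1))((t_2))$. Over $\Q$, Cassels \cite{Cassels} found curves of period $2$ and index $4$. Clark \cite{WCI} used O'Neil's obstruction map \cite{ONeil} to obtain $I=P^2$ over number fields when $P$ is prime and $E[P]$ is rational.

Theorem \ref{T1} is the central result of Clark and Sharif \cite[Theorem 2]{CS}, and a simpler proof of it is the purpose of this paper. Theorem \ref{T2} contains \cite[Theorem 3]{CS}, which asserts the existence of $r$ elements of order $P$. Theorem \ref{T3} is \cite[Theorem 1]{CS} without the hypothesis that $E[P]$ (or $E[2P]$, for even $P$) is rational. The removal of that hypothesis is the subject of Sharif's paper \cite{Sharif}, and we claim no novelty for the statement.

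The proof in \cite{CS} measures the index by the obstruction map $H^1(K,E[P])\to\Br(K)$. It compares the obstruction maps of different levels, relates them to the Tate pairing, and expresses them by Hilbert symbols. It then chooses pairs of principal primes by class field theory and evaluates the symbols on a twisted norm.

Creutz \cite[\S4]{Creutz} found a shorter argument over number fields, which also treats many abelian varieties. It combines the obstruction map with Zarhin's formula for its bilinear form, Tate's local duality, and an approximation theorem coming from global duality \cite{CreutzGW}. Its conclusion is that no $\eta_i-\eta_j$ is split by an extension of degree $P$, which gives index $P^2$ when $P$ is prime.

Our proof rests on one observation, Proposition \ref{KEY}: \emph{at a suitable place $v$, the order of the image of $G_v$ under a cocycle $\xi\colon\g_K\to E[P]$ divides the index of the associated torsor.} It then suffices to make $\xi$ surjective on $G_v$. The only global inputs to Theorem \ref{T1} are the weak Mordell--Weil theorem, weak approximation in a field, and the infinitude of completely split places. The argument is the same for all $P$ and in all characteristics. Class field theory and the Brauer group appear only in the proof of Theorem \ref{T3}, where the support and the index must also be bounded above.

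\subsection{Remarks on prior work}
Several parts of the construction are borrowed. From \cite{CS} we take the use of places at which the points of $E(K)$ become divisible, corestriction from a field over which $E[P]$ is rational, and the requirement that each class vanish at the places chosen earlier. The passage to $\Sha$ through a totally ramified extension is also theirs. Prescribing local classes by weak approximation is the approach of Creutz \cite{Creutz}. Over number fields, Lemma \ref{APPROX} is an easy case of the approximation theorem he uses. The classes in \S\ref{PROOF3} are essentially those of \cite{CS} and \cite{Sharif}.

Studying a torsor through reduction and the action of inertia goes back to Lang and Tate \cite{LT}, whose local theorem accounts for the factor $\#\xi(I_v)$ of the index. The step we have not found elsewhere is the direct count which improves this to $\#\xi(G_v)$.

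\subsection{Organization of the paper}
Section 2 proves the lower bound for the index. The proof of Theorem \ref{T1} is completed in \S\S\ref{CORES}--\ref{PROOF1}, and the other two theorems are proved in \S\ref{PROOF2} and \S\ref{PROOF3}. Section 4 concerns the scope of the method.

\section{On the index and reduction at a split place}

\subsection{The twisted action}\label{TWIST}
Let $\xi\colon\g_K\to E[P]$ be a continuous cocycle and $\eta$ its class in $H^1(K,E)$. The formula
\[ \sigma*Q=\sigma Q+\xi(\sigma) \]
defines an action of $\g_K$ on the set $E(\Kb)$. By the definition of a coboundary, a finite extension $L\subset\Kb$ splits $\eta$ if and only if $\g_L$ has a fixed point for this action. In particular the size of each orbit is the degree of a splitting field. Since $E[P]$ is a union of orbits, and since $P\xi=0$,
\begin{equation}\label{UPPER}
\text{the period of $\eta$ divides $P$, and its index divides $P^2$.}
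\end{equation}

\subsection{Split places}
Let $M$ be the field generated over $K$ by all $Q\in E(\Kb)$ with $P^3Q\in E(K)$. The group $E(K)/P^3E(K)$ is finite by the weak Mordell--Weil theorem \cite[Ch.~6]{Lang}, so $M/K$ is a finite Galois extension. We have $E[P^3]\subset E(M)$, and hence $\mu_P\subset M$ by the Weil pairing.

Call a place $v$ of $K$ \textbf{split} if it is good and splits completely in $M$. There are infinitely many split places. At such a place $G_v$ acts trivially on $E(M)$. Thus a cocycle $\xi\colon\g_K\to E[P]$ restricts to a \emph{homomorphism} on $G_v$, which depends only on the class of $\xi$ in $H^1(K,E[P])$.

\begin{lemma}\label{FIXED}
Let $v$ be split and $y\in\Et(\overline{k_v})$. If $P^3y\in\rho(E(K))$, then $G_v$ fixes $y$.
\end{lemma}

\begin{proof}
Write $P^3y=\rho(x)$ with $x\in E(K)$, and $x=P^3Q$ with $Q\in E(M)$. Then $y-\rho(Q)$ lies in $\Et[P^3]=\rho(E[P^3])$, so $y\in\rho(E(M))$.
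\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{KEY}
Let $\xi\in H^1(K,E[P])$ have image $\eta$ in $H^1(K,E)$, and let $v$ be a split place. Then:
\begin{itemize}
\item[a)] the exponent of $\xi(G_v)$ divides the period of $\eta$;
\item[b)] the order of $\xi(G_v)$ divides the index of $\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Represent $\xi$ by a cocycle, and put $A=\xi(I_v)$ and $B=\xi(G_v)$.

a) If $n\eta=0$, there is $Q\in E(\Kb)$ with $n\xi(\sigma)=Q-\sigma Q$ for all $\sigma\in\g_K$. Then $PQ\in E(K)$, so $Q\in E(M)$ is fixed by $G_v$, and $nB=0$.

b) Let $L\subset\Kb$ be a splitting field of degree $d$. We must show that $\#B$ divides $d$. Choose $Q$ fixed by the twisted action of $\g_L$, and let $X$ be the multiset of the $d$ points $\sigma*Q$, for $\sigma\in\g_K/\g_L$. Let $s\in E(\Kb)$ be their sum. The twisted action permutes $X$, so $\sigma s+d\,\xi(\sigma)=s$ for all $\sigma\in\g_K$. Multiplying by $P$ gives
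\begin{equation}\label{SUM}
Ps\in E(K).
\end{equation}

Now reduce at $v$. The multiset $\Xt=\rho(X)$ is preserved by the maps
\begin{equation}\label{AFFINE}
z\mapsto\sigma z+\xi(\sigma),\qquad\sigma\in G_v.
\end{equation}
For $\sigma\in I_v$ these are the translations by the elements of $A$. So $\Xt$ is made up of cosets $y_1+A,\ldots,y_m+A$, possibly repeated, and
\[ d=m\cdot\#A. \]
Put $y=y_1+\cdots+y_m$. Adding up the points of $\Xt$ gives $\rho(s)\equiv\#A\cdot y\pmod A$, whence $P\cdot\#A\cdot y=\rho(Ps)$. As $\#A$ divides $P^2$, it follows from \eqref{SUM} and Lemma \ref{FIXED} that $G_v$ fixes $y$.

Since $G_v$ acts trivially on $A$, each map \eqref{AFFINE} takes cosets of $A$ to cosets of $A$, and so permutes the $m$ cosets which make up $\Xt$. Adding them in $\Et(\overline{k_v})/A$, we get
\[ \sigma y+m\,\xi(\sigma)\equiv y\pmod A\qquad(\sigma\in G_v). \]
But $\sigma y=y$, so $m$ kills $B/A$. This group is cyclic, being a finite quotient of $G_v/I_v\cong\widehat{\Z}$. Hence $\#(B/A)$ divides $m$, and $\#B$ divides $d$.
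\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{Classes with large local image}\label{CORES}
Fix a basis $t_1,t_2$ of $E[P]$ and an isomorphism $\mu_P\cong\Z/P\Z$. For $a\in M^\times$ let $\chi_a\colon\g_M\to\Z/P\Z$ be the Kummer character $\sigma\mapsto\sigma(a^{1/P})/a^{1/P}$. We use the same notation over the completions of $M$. For $t\in E[P]$ we have $\chi_at\in\Hom(\g_M,E[P])=H^1(M,E[P])$, and we set
\[ [a,t]=\cores_{M/K}(\chi_at)\in H^1(K,E[P]). \]
The double coset formula \cite[(1.5.6)]{NSW} gives, at every place $u$ of $K$,
\begin{equation}\label{LOCAL}
[a,t]_u=\sum_{w\mid u}\cores_{M_w/K_u}(\chi_at)_w .
\end{equation}
The term at $w$ vanishes if $a\in M_w^{\times P}$. If $u$ is split, then every $M_w$ equals $K_u$ and the local corestrictions are identity maps.

Given a split place $v$, let $\pi$ be a uniformizer of $K_v$ and $\varepsilon$ a unit whose residue generates $k_v^\times$. Since $\mu_P\subset K_v$, the extensions $K_v(\pi^{1/P})$ and $K_v(\varepsilon^{1/P})$ are cyclic of degree $P$. The first is totally ramified and the second is unramified, so
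\begin{equation}\label{CHARS}
\chi_\pi(I_v)=\Z/P\Z,\qquad\chi_\varepsilon(I_v)=0,\qquad\chi_\varepsilon(G_v)=\Z/P\Z.
\end{equation}

\begin{lemma}\label{APPROX}
Let $T$ be a finite set of places of $K$, and let $v\notin T$ be split. There is $\xi\in H^1(K,E[P])$ with $\xi(G_v)=E[P]$ and $\xi_u=0$ for all $u\in T$.
\end{lemma}

\begin{proof}
Let $w$ be the place of $M$ over $v$ given by our fixed embedding. In every completion of $M$ the nonzero $P$th powers form an open subgroup. So weak approximation provides $a,b\in M^\times$ with $a\in\pi M_w^{\times P}$ and $b\in\varepsilon M_w^{\times P}$, both of which are $P$th powers at all other places over $T\cup\{v\}$. Put $\xi=[a,t_1]+[b,t_2]$. By \eqref{LOCAL}, $\xi$ vanishes at the places of $T$ and equals $\chi_\pi t_1+\chi_\varepsilon t_2$ on $G_v$. This homomorphism is onto $E[P]$ by \eqref{CHARS}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{PROOF1}
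Take distinct split places $v_1,v_2,\ldots$ outside $S$. Put $\xi_0=0$. For $i\geq1$ use Lemma \ref{APPROX} to choose $\xi_i$ with
\begin{equation}\label{TRIANGLE}
\xi_i(G_{v_i})=E[P],\qquad(\xi_i)_u=0\ \text{ for }u\in S\cup\{v_1,\ldots,v_{i-1}\}.
\end{equation}
Let $\eta_i$ be the image of $\xi_i$ in $H^1(K,E)$. It is trivial at the places of $S$. Given $i<j$, put $v=v_i$ if $i>0$ and $v=v_j$ if $i=0$. Then $(\xi_i-\xi_j)(G_v)=E[P]$. By Proposition \ref{KEY} and \eqref{UPPER}, $\eta_i-\eta_j$ has period $P$ and index $P^2$, and so does its negative. \qed

\subsection{Proof of Theorem \ref{T2}}\label{PROOF2}
We need two standard facts about a good place $u$. They apply equally over finite extensions of $K$.
\begin{itemize}
\item[(L1)] For any uniformizer $\pi$ of $K_u$, every continuous homomorphism $I_u\to E[P]$ factors through the cyclic group $\Gal(K_u^{\unr}(\pi^{1/P})/K_u^{\unr})$. This is Kummer theory, since the units of $K_u^{\unr}$ are $P$th powers.
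\item[(L2)] A class in $H^1(K_u,E[P])$ which is unramified, that is, zero on $I_u$, has trivial image in $H^1(K_u,E)$ \cite[Proposition I.3.8]{ADT}.
\end{itemize}

\begin{lemma}\label{RAMIFIED}
In the situation of Proposition \ref{KEY}, suppose that $\eta$ is split by a separable extension $L/K$ of degree $P$ which is totally ramified at $v$. Then $\xi(G_v)$ is cyclic.
\end{lemma}

\begin{proof}
Keep the notation from the proof of Proposition \ref{KEY}. Now $I_v$ is transitive on $\g_K/\g_L$, so all $P$ points of $\Xt$ lie in the one coset $y_1+A$. Hence $P^2y_1=\rho(Ps)$, and $G_v$ fixes $y_1$ by \eqref{SUM} and Lemma \ref{FIXED}. The maps \eqref{AFFINE} preserve $y_1+A$, so $B=A$. This group is cyclic by (L1).
\end{proof}

Let $S$ be the set of places which are not good, and take $\xi_1,\ldots,\xi_r$ as in \eqref{TRIANGLE}. Let $T$ be the finite set consisting of $v_1,\ldots,v_r$ and the good places at which some $\xi_i$ is ramified. Choose $a\in K$ which is a uniformizer at each place of $T$, and put $L=K(a^{1/P})$. By Eisenstein's criterion this separable extension has degree $P$ and is totally ramified at each place of $T$.

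The class $\xi_i|_L$ vanishes at the places over $S$. It is unramified at all other places, those over $T$ being covered by (L1). By (L2), $\eta_i|_L\in\Sha(L,E)$. We therefore have a homomorphism
\[ (\Z/P\Z)^r\to\Sha(L,E),\qquad(c_1,\ldots,c_r)\mapsto\sum_jc_j\,\eta_j|_L . \]
Let $c_i$ be the first nonzero coordinate of a nonzero vector. By \eqref{TRIANGLE}, $\sum_jc_j\xi_j$ maps $G_{v_i}$ onto $c_iE[P]$, which is not cyclic. By Lemma \ref{RAMIFIED}, $L$ does not split $\sum_jc_j\eta_j$. So the homomorphism is injective. \qed

\subsection{Proof of Theorem \ref{T3}}\label{PROOF3}
We begin with two classical consequences of class field theory. The first is due to Olson \cite[Theorem 15]{Olson}.

\begin{lemma}\label{OLSON}
A class in $H^1(K,E)$ with at most one place in its support has index equal to its period.
\end{lemma}

\begin{proof}
The corresponding curve $C$ has a $K$-rational divisor class whose degree is the period. The obstruction to representing it by a $K$-rational divisor lies in $\Br(K)$, and vanishes over $K_u$ whenever $C(K_u)\neq\emptyset$. So it has at most one nonzero local invariant. It is then zero, by the exactness of $0\to\Br(K)\to\bigoplus_u\Br(K_u)\to\Q/\Z$.
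\end{proof}

The second is a form of Dirichlet's theorem. Let $W$ be a nonempty finite set of places of $M$ containing the Archimedean ones, and let $c=(c_z)\in\prod_{z\in W}M_z^\times$. A \textbf{$(W,c)$-generator} of a place $w\notin W$ is an element of $M^\times$ which lies in $c_zM_z^{\times P}$ for all $z\in W$, is a uniformizer at $w$, and is a unit at all remaining places.

\begin{lemma}\label{DIRICHLET}
For every $c$, some place $w\notin W$ has a $(W,c)$-generator. Moreover, there is a finite abelian extension $H/M$ such that every $w\notin W$ which splits completely in $H$ has a $(W,1)$-generator.
\end{lemma}

\begin{proof}
Let $J$ be the id\`ele group of $M$, and let $U=\prod_{z\in W}M_z^{\times P}\times\prod_{z\notin W}\mathcal{O}_z^\times$, an open subgroup. The groups $M_z^\times/M_z^{\times P}$ and the class group of the ring of $W$-integers are finite, so $J/M^\times U$ is finite. Class field theory identifies it with $\Gal(H/M)$ for an abelian extension $H$ unramified outside $W$. The Frobenius at $w\notin W$ corresponds to the id\`ele $\pi_w$ which is a uniformizer at $w$ and $1$ elsewhere. Extending $c$ by $1$ outside $W$, we see that $w$ has a $(W,c)$-generator exactly when $c\,\pi_w\in M^\times U$. This gives the second assertion, and the Chebotarev density theorem gives the first.
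\end{proof}

Let $S$ be a nonempty finite set of places of $K$ containing all those which are not good, and let $W$ be the set of places of $M$ over $S$. With $H$ as in Lemma \ref{DIRICHLET}, choose $v\notin S$ splitting completely in the Galois closure of $H/K$. Then $v$ is a split place, and the place $w\mid v$ of $M$ given by our fixed embedding has a $(W,1)$-generator $a$.

Let $W'$ be the set of places of $M$ over $S\cup\{v\}$. Put $c_w=\varepsilon$, and $c_z=1$ for the other $z\in W'$. Let $b$ be a $(W',c)$-generator of some place $w'$, and let $v'$ be the place of $K$ under $w'$. Define
\[ \xi'=[a,t_1],\qquad\xi''=\frac PD\,[b,t_2],\qquad\xi=\xi'+\xi'', \]
and write $\eta',\eta'',\eta$ for their images in $H^1(K,E)$.

\smallskip
\emph{The support.} The class $\chi_at_1$ is zero at the places of $W$ and unramified at all other places except $w$. By (L2) its image in $H^1(M_z,E)$ is zero for all $z\neq w$. Corestriction is compatible with the inclusion $E[P]\subset E$, so \eqref{LOCAL} shows that $\eta'$ has support in $\{v\}$. In the same way $\eta''$ has support in $\{v'\}$. Thus $\eta$ has support in $\{v,v'\}$.

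\smallskip
\emph{The upper bound.} As $P\eta'=D\eta''=0$, Lemma \ref{OLSON} shows that the indices of $\eta'$ and $\eta''$ divide $P$ and $D$ respectively. If $L'$ and $L''$ are separable splitting fields of these two classes, then $L'\otimes_KL''$ is a product of fields splitting $\eta$, so the index of $\eta$ divides $[L':K][L'':K]$. Varying $L'$ and $L''$, we find that it divides $PD$.

\smallskip
\emph{The lower bound.} Since $a$ is a uniformizer at $w$ and a unit at the other places over $v$, \eqref{LOCAL} and \eqref{CHARS} give $\xi'(I_v)=\langle t_1\rangle$. By Proposition \ref{KEY}, the order of $\xi'(G_v)$ divides the index of $\eta'$, and hence divides $P$. So $\xi'(G_v)=\langle t_1\rangle$ as well. On $G_v$ the class $\xi''$ equals $(P/D)\chi_\varepsilon t_2$. Therefore
\[ \xi(G_v)=\langle t_1,\ (P/D)\,t_2\rangle , \]
a group of exponent $P$ and order $PD$. By Proposition \ref{KEY}, $\eta$ has period $P$ and index $PD$.

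\smallskip
Finally, $\xi$ vanishes at the places of $S$ by \eqref{LOCAL}. Add $v$ to $S$ and repeat the construction indefinitely. Each later class $\xi^*$ vanishes at $v$, so $(\xi-\xi^*)(G_v)\neq0$. By Proposition \ref{KEY}a), $\xi$ and $\xi^*$ have different images in $H^1(K,E)$. We thus obtain infinitely many classes. \qed

\section{Further problems}

The proofs of Theorems \ref{T1} and \ref{T2} make little use of the dimension of $E$. For a nonzero abelian variety, adjoin $\mu_P$ to $M$, take $t_1,t_2$ to be two members of a basis of the $P$-torsion, and note in the proof of Proposition \ref{KEY} that $\#A$ divides $P$ by (L1). Only the upper bound for the index in \eqref{UPPER} is lost. So Theorem \ref{T2} holds for every nonzero abelian variety over $K$, as does Theorem \ref{T1} with ``index divisible by $P^2$'' in its conclusion. The hypotheses of \cite{Creutz} on the polarization and the N\'eron--Severi group are not needed. For prime $P$, unboundedness of $\Sha[P]$ in this generality is a theorem of Ouyang and Xie \cite{OX}, who obtain it in cyclic extensions.

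The group $\xi(G_v)$ is always generated by two elements, so Proposition \ref{KEY} cannot detect an index larger than $P^2$.

\begin{prob}
For abelian varieties of dimension at least two, find a count which uses several places at once and detects larger indices.
\end{prob}

We have also relied throughout on $E[P]$ being \'etale and injecting under reduction. Periods divisible by the characteristic are among the problems raised in \cite{CS}.

\begin{prob}
Find an analogue of Proposition \ref{KEY} in flat cohomology when the characteristic of $K$ divides $P$.
\end{prob}

\begin{thebibliography}{99}

\bibitem{Cassels} J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1. V. Two counterexamples}, J. London Math. Soc. \textbf{38} (1963), 244--248.

\bibitem{WCI} P.~L. Clark, \emph{The period-index problem in WC-groups I: elliptic curves}, J. Number Theory \textbf{114} (2005), 193--208.

\bibitem{CS} P.~L. Clark and S. Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory \textbf{4} (2010), 151--174; arXiv:0811.3019.

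\bibitem{Creutz} B. Creutz, \emph{Potential Sha for abelian varieties}, J. Number Theory \textbf{131} (2011), 2162--2174; arXiv:1010.3349.

\bibitem{CreutzGW} B. Creutz, \emph{A Grunwald--Wang type theorem for abelian varieties}, Acta Arith. \textbf{154} (2012), 353--370; arXiv:1009.3546.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{LT} S. Lang and J. Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. \textbf{80} (1958), 659--684.

\bibitem{ADT} J.~S. Milne, \emph{Arithmetic Duality Theorems}, second edition, BookSurge, 2006.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, second edition, Springer, 2008.

\bibitem{Olson} L.~D. Olson, \emph{Galois cohomology of cycles and applications to elliptic curves}, Amer. J. Math. \textbf{92} (1970), 75--85.

\bibitem{ONeil} C. O'Neil, \emph{The period-index obstruction for elliptic curves}, J. Number Theory \textbf{95} (2002), 329--339.

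\bibitem{OX} Y. Ouyang and J. Xie, \emph{The growth of Tate--Shafarevich groups in cyclic extensions}, Compos. Math. \textbf{158} (2022).

\bibitem{Sharif} S. Sharif, \emph{Period and index of genus one curves over global fields}, Math. Ann. \textbf{354} (2012), 1029--1047. An earlier version, over number fields, is arXiv:0810.5760.

\bibitem{AEC} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves}, second edition, Springer, 2009.

\end{thebibliography}

\end{document}
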